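\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemm}[prop]{Lemma}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}\newcommand{\N}{\mathbf N}\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathbf B}\newcommand{\GG}{\mathbb G}\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}\newcommand{\fq}{\mathfrak q}\newcommand{\fl}{\mathfrak l}
\newcommand{\sa}{\mathsf a}\newcommand{\sn}{\mathsf n}\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\End}{End}

\title[The $p$-adic Gross--Zagier formula]{A short proof of the $p$-adic Gross--Zagier formula\\ on Shimura curves}
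\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $p$-ordinary Hilbert newform of parallel weight $2$ over a totally real field $F$, and let $E/F$ be a CM extension in which the primes above $p$ split. When the sign is $-1$, a theorem of Disegni expresses the cyclotomic derivative of the $p$-adic $L$-function of $f$ over $E$ as the $p$-adic height of a Heegner point. We give a short proof, which obtains both sides as the limit of one sequence of explicit finite sums. It needs no $p$-adic modular forms, no Arakelov theory and no generating series, and it does not rely on the height computations of Zhang or Yuan--Zhang--Zhang.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note reproves the main theorem of Disegni's paper \cite{Di15}, which extends Perrin-Riou's $p$-adic Gross--Zagier formula \cite{PR} to totally real fields. We begin with the statement.

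\subsection*{The $p$-adic Rankin--Selberg $L$-function}
Throughout, $F$ is a totally real field of degree $g$ and discriminant $D_F$, and $f$ is a normalised Hilbert newform over $F$ of parallel weight $2$, level $N$ and trivial character. We fix a prime number $p$ prime to $2N$ and an isomorphism $\C\cong\overline\Q_p$. We assume that $f$ is ordinary: for each $\wp\mid p$, the polynomial $X^2-a(f,\wp)X+\N\wp$ has a unit root $\alpha_\wp$. The other root is $\beta_\wp$. Let $E/F$ be a CM extension with quadratic character $\eps$, norm $\mathfrak N$ and discriminant $\Delta$, such that
\begin{equation}\label{hyp}
(\Delta,2Np)=1,\qquad \text{every $\wp\mid p$ splits in $E$},\qquad \eps(N)=(-1)^{g-1}.
\end{equation}

Let $\nu\colon F^\times\backslash\A^\times\to1+p\Z_p$ be a continuous character ramified at every $\wp\mid p$, with image $\Gamma\cong\Z_p$, and put $\mathcal W=\nu\circ\mathfrak N$. Characters $\chi$ of $\Gamma$ are viewed as Hecke characters of $F$. The $p$-adic Rankin--Selberg $L$-function $L_p(f_E)$ of Panchishkin and Hida \cite{Pa,Hi}, normalised as in \cite{Di15}, restricts to a bounded measure $\LL(\chi)=L_p(f_E)(\chi\circ\mathfrak N)$ on $\Gamma$. If $\chi$ has finite order and conductor $\prod_{\wp\mid p}\wp^{c_\wp}$ with all $c_\wp\ge1$, then
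\begin{equation}\label{interp}
\LL(\chi)=\chi(\delta)^2\chi(\Delta)^{-2}\,\N\Delta^{1/2}\prod_{\wp\mid p}\frac{\tau(\chi_\wp^{-1})^2}{\alpha_\wp^{2c_\wp}}\cdot\frac{L(f_E,\chi^{-1}\circ\mathfrak N,1)}{\Omega_f}.
\end{equation}
The id\`ele $\delta$, the Gauss sums $\tau$ and the period $\Omega_f$ are defined under Notation below. Formula \eqref{interp} determines $\LL$, and we use no other property of it. For a measure $b$ on $\Gamma$ we write $b'=\frac d{ds}b(\nu^s)|_{s=0}$, so that $\LL'=L'_{p,\mathcal W}(f_E,\one)$.

\subsection*{Heegner points and the main theorem}
Let $\B\supset\widehat E$ be the quaternion algebra over the finite ad\`eles $\widehat F$ which is ramified exactly at the inert places $v$ with $v(N)$ odd. Let $\widehat R\supset\widehat\OO_E$ be an order of discriminant $N$ in $\B$. By \eqref{hyp} there is a Shimura curve $X/F$ of level $\widehat F^\times\widehat R^\times$, which we compactify if necessary; let $J$ be its Jacobian. A Heegner point $y_1\in X$ of conductor $1$ is defined over the extension $H[1]/E$ with group $\widehat E^\times/E^\times\widehat F^\times\widehat\OO_E^\times$. Put
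\[
\eta=u^{-1}\Tr_{H[1]/E}\,y_1,\qquad u=[E^\times\cap\widehat F^\times\widehat\OO_E^\times:F^\times].
\]
Subtracting from $\eta$ a multiple of the Hodge class on each geometric component of $X$ gives $z\in J(E)\otimes\Q$. Let $z_f$ be its $f$-component.

Put $\ell_F=\log_p\circ\,\nu$ and $\ell=\ell_F\circ\mathfrak N$. Let $\langle\ ,\ \rangle_{\mathcal W}$ be the $p$-adic height pairing on $J(E)$ attached to $\ell$ and, on the $f$-component, to the unit root splittings. Its sign is that of \cite[\S5.2]{Di15} and is recalled in \S\ref{sec:ht}.

\begin{theoA}[Disegni]\label{main}
Under the hypotheses \eqref{hyp}, we have $L_p(f_E,\one)=0$ and
\[
L'_{p,\mathcal W}(f_E,\one)=D_F^{-2}\prod_{\wp\mid p}\Bigl(1-\frac1{\alpha_\wp}\Bigr)^4\,\langle z_f,z_f\rangle_{\mathcal W}.
\]
\end{theoA}

This is \cite[Theorem B]{Di15}.\footnote{There $u$ is defined as $[\OO_E^\times:\OO_F^\times]$. The two definitions agree if $\Delta\ne1$. Indeed, $a\mapsto a/\bar a$ embeds our group in the group $\mu_E$ of roots of unity, and $\mu_E^2$ comes from units. As $E/F$ is ramified at an odd prime, $\mu_E=\pm\mu_E^2$, and an element with $\bar a=-a$ has odd valuation at that prime. If $\Delta=1$ and a nontrivial ideal class of $F$ becomes principal in $E$, our $u$ is twice as large. In that one case the normalisation of \cite{Di15} must be corrected in this way, as in the archimedean formula of \cite{CST}.} That statement also assumes that the primes $\wp\mid p$ are principal and that $(\Delta,D_F)=1$. These conditions were removed in \cite{Di17}, and they play no role here.

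\subsection*{Plan of the proof}
In Part I we multiply two classical Eisenstein series of weight one. The Fourier coefficients of the product are values of explicit elements $b(\m,Q)\in\Z[\Gamma]$, and one Rankin--Selberg integral shows that $\LL$ is a limit of combinations of these elements.

In Part II we pair a fixed divisor $D$ with divisors $D_s$ supported on CM points of growing $p$-power conductor. All of them are Hecke translates of $\eta$, and we only use Hecke operators at primes split in $E$. The split places, including those above $p$, contribute nothing in the limit, because $D_s$ is a trace from a large extension. The nonsplit places contribute the derivatives $b'(\m,Q)$, term by term.

No intersection number is computed at a nonsplit place $v\mid N\Delta$. Since $D$ is fixed, its local height is a function of one CM point. This function has the same logarithmic singularities as the analytic term, because the period map is \'etale. The difference is therefore a single automorphic form on a definite quaternion algebra. It has no $f$-component, so we can kill it by a Hecke operator built into $D_s$.

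\subsection*{Perspective}
The proof in \cite{Di15} constructs measures with values in $p$-adic modular forms and imports the intersection computations of \cite{Zh1,Zh2}. It handles self-intersections and the Hodge class by $p$-adic Arakelov theory, modulo a space of unwanted $q$-expansions, and it uses quasi-canonical liftings at $p$. A similar result was obtained by Ma \cite{Ma}. Disegni's later proof \cite{Di17,Di23} gives a much more general theorem. It rests on the theta lifts, the modular generating series and the local comparison of kernels of \cite{YZZ}. Disegni and W.~Zhang \cite{DZ} have developed $p$-adic relative trace formulas for unitary groups of any rank. For $F=\Q$, under further hypotheses, B\"uy\"ukboduk and Neamti \cite{BN} derive the formula from Beilinson--Flach elements and the formula of Bertolini--Darmon--Prasanna. None of this is needed below. Beyond the basic theory of $\mathrm{GL}_2$ and of heights, we use only the Galois representations of Hilbert modular forms, the Tunnell--Saito dichotomy, and the four facts about Shimura curves in \S\ref{sec:red}.

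Many of the ideas are borrowed. The comparison of kernels is that of Gross--Zagier \cite{GZ}; its arrangement by orbits follows Jacquet and W.~Zhang \cite{WZ1}. The difference operators and the norm argument at $p$ are due to Perrin-Riou. We use the latter in the form of \cite{Di17} (see \cite[\S1.1]{Di23}), together with the formal tori of Mazur--Tate \cite{MT}. That errors at bad places come from nearby quaternion algebras goes back to \cite{Zh2,YZZ}. Qiu \cite{Qiu} removes them by the Tunnell--Saito theorem over function fields, and his argument is the closest to our \S\ref{sec:nonsplit}. Separating representations by split primes alone is a device from \cite{WZ2}. Our contribution is to combine these ideas with a fixed divisor $D$, the period map and a limit in the Iwasawa algebra, so that every remaining computation can be given in full.

\subsection*{Notation}
\begin{itemize}
\item A finite place $v$ of $F$ is identified with its prime ideal and its valuation. We write $\OO_v$, $\varpi_v$, $q_v$ as usual and often drop the subscript. The letter $w$ denotes a place of $E$ above $v$.
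\item $P=\prod_{\wp\mid p}\wp$. For $Q=\prod_{\wp\mid p}\wp^{s_\wp}$ we put $\alpha_Q=\prod\alpha_\wp^{s_\wp}$, and $Q\to\infty$ means that all $s_\wp\to\infty$.
\item An ideal is \emph{split} if it is prime to $N$ and all its prime factors split in $E$. A \emph{split operator} is a $\overline\Q_p$-linear combination $t$ of Hecke operators $T(\m)$ with $\m$ split and prime to $p$. Its eigenvalue on $f$ is $t(f)$.
\item $L$ is a sufficiently large finite extension of $\Q_p$.
\item $\one[\,\cdot\,]$ is the truth value of a statement, and $r_v(\mathfrak a)=\sum_{0\le j\le v(\mathfrak a)}\eps(v)^j$ for $v\nmid\Delta$.
\item The measures $dx$, $d^\times y$ give volume $1$ to $\OO_v$, $\OO_v^\times$. At real places they are $dx$, $dy/|y|$. Thus $\vol(\A/F)=D_F^{1/2}$.
\item $\psi$ is the character of $\A/F$ equal to $e^{2\pi ix}$ at the real places, $\delta$ is a finite id\`ele generating the different, and $\psi_v^0(x)=\psi_v(x/\delta_v)$. For a character $\omega$ of $F_v^\times$ of conductor $v^c\neq1$, we put $\tau(\omega)=\int_{v(x)=-c}\omega(x)\psi_v^0(x)\,dx$.
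\item $\sa(y)=\left(\begin{smallmatrix}y&\\&1\end{smallmatrix}\right)$, $\sn(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$, $\sw=\left(\begin{smallmatrix}&-1\\1&\end{smallmatrix}\right)$, and $\mathsf B$ is the upper triangular group. The group $K_v=\mathrm{GL}_2(\OO_v)$ or $\mathrm{SO}_2$ has volume $1$.
\item $(f_1,f_2)$ is the integral of $\bar f_1f_2$ over $\mathrm{PGL}_2(F)\backslash\mathrm{PGL}_2(\A)$, for the measure $|y|^{-1}dx\,d^\times y\,dk$ in the coordinates $\sn(x)\sa(y)k$. We put $\Omega_f=(8\pi^2)^g(f,f)/\vol K_0(N)$.
\end{itemize}

\part{The $p$-adic $L$-function}

\section{Eisenstein series}

\subsection{Whittaker functions}
The Fourier coefficients of a holomorphic form $\Phi$ of weight $2$ are normalised so that its $\psi$-Whittaker function at $\sa(y)$ is $|y|\,a(\Phi,y\delta\OO_F)\,e^{-2\pi\Tr y_\infty}$ for $y_\infty>0$. So the Whittaker function of $f$ is $D_FW_f(\sa(\delta)h)$, where $W_f=\prod W_{f,v}$ is a $\psi^0$-Whittaker function and $W_{f,v}(\sa(y))$ is $|y|\,a(f,v^{v(y)})$ or $ye^{-2\pi y}\one[y>0]$.

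Let $\chi$ be a finite order character of $\Gamma$. It has odd order, so it is trivial at infinity and $\chi_v(-1)=1$ for all $v$. Let $I(\chi)=\bigotimes I_v(\chi)$ be the representation of $\mathrm{GL}_2(\A)$ unitarily induced from $(\chi^{-1},\eps\chi)$. The Whittaker function of $\phi\in I_v(\chi)$ is given by the Jacquet integral
\begin{equation}\label{jac}
W_\phi(\sa(y)h)=\eps\chi(y)|y|^{1/2}\int_{F_v}\phi(\sw\sn(x)h)\,\psi_v^0(-xy)\,dx .
\end{equation}
For $\phi=\bigotimes\phi_v$ put
\[
\mathbf E_\phi(h)=D_F^{1/2}\,\eps\chi(\delta)\sum_{\gamma\in\mathsf B(F)\backslash\mathrm{GL}_2(F)}\phi(\gamma h).
\]
Here and in \S\ref{sec:rs}, divergent sums and Euler products are defined by the usual analytic continuation in the inducing character. There is no pole, since $\eps\chi^2\ne1$. By the Bruhat decomposition and \eqref{jac}, the $\psi$-Whittaker function of $\mathbf E_\phi$ is $D_F^{1/2}W_\phi(\sa(\delta)h)$.

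\subsection{Choice of sections}\label{sec:sections}
From now on $\chi$ has conductor $\prod\wp^{c_\wp}$ with all $c_\wp\ge1$. This excludes only finitely many $\chi$. We choose $\phi_v\in I_v(\chi)$ as follows.

(a) If $v\mid\infty$, $\phi_v$ has weight one and $\phi_v(1)=i/2\pi$. Then $\phi_v(\sw\sn(x))=\phi_v(1)/(x+i)$, and $W_{\phi_v}(\sa(y))=y^{1/2}e^{-2\pi y}\one[y>0]$.

(b) If $v\nmid\Delta p\infty$, let $\phi^\circ$ be the spherical vector with $\phi^\circ(1)=L(1,\eps_v\chi_v^{-2})$. With $k=v(N)$, put $\phi_v(h)=q^{-k/2}\phi^\circ(h\sa(\varpi^{-k}))$. By the formula for the spherical Whittaker function,
\[
W_{\phi_v}(\sa(y))=|y|^{1/2}\sum_{i,j\ge0,\ i+j=v(y)-k}\eps(v)^j\chi(v)^{j-i}.
\]

(c) If $v\mid\Delta$, then $\eps_v$ has conductor $v$ and $\tau(\eps_v)^2=\eps_v(-1)q$. Let $\phi_v$ be supported on $\mathsf B(F_v)K_0(v)$, with value $\eps_v(d)\chi(v)^2\tau(\eps_v)$ at $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in K_0(v)$. Then
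\[
\phi_v(\sw\sn(x))=\phi_v(1)\,\eps\chi^2(x)|x|^{-1}\one[v(x)<0],\qquad
\phi_v(\sw\sn(x)\sw)=\phi_v(1)\,\eps_v(-1)\one[v(x)>0].
\]
Insert these in \eqref{jac}. For the first function only the shell $v(xy)=-1$ contributes, and we get
\begin{equation}\label{ram}
\begin{aligned}
W_{\phi_v}(\sa(y))&=|y|^{1/2}\chi^{-1}(y)\,\one[v(y)\ge0],\\
W_{\phi_v}(\sa(y)\sw)&=|y|^{1/2}\eps\chi(y)\,\chi(v)^2\,\tau(\eps_v)^{-1}\,\one[v(y)\ge-1].
\end{aligned}
\end{equation}

(d) If $v=\wp\mid p$, let $\phi_v$ be supported on the big cell, with $\phi_v(\sw\sn(x))=\one[x\in\OO_v]$. Then $W_{\phi_v}(\sa(y))=|y|^{1/2}\chi(y)\one[v(y)\ge0]$.

We also need a vector $\vartheta\in I(\one)$. Away from $p$ it is given by (a)--(c) for the trivial character, with $k=0$ in (b). At $\wp\mid p$ it is the vector whose Kirillov function is
\[
W_{\vartheta_\wp}(\sa(y))=\chi^{-1}(y)\one[v(y)=0].
\]

Both $\mathbf E_\vartheta$ and $\mathbf E_\phi$ are holomorphic of weight one and central character $\eps$. Their Kirillov functions at $\wp$ show that they are fixed by $\sn(\OO_\wp)$, and that $\sa(\OO_\wp^\times)$ acts on them by inverse characters. Hence
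\[
\Phi_\chi(h)=\sum_{k\in\prod_{v\mid\Delta}K_v/K_0(v)}(\mathbf E_\vartheta\mathbf E_\phi)(hk)
\]
lies in $M_2(K_0(NP^r))$ for some $r$. As $U_\wp$ lowers the level, $U_Q\Phi_\chi\in M_2(K_0(NP))$ when $Q$ is sufficiently divisible.

\section{The $p$-adic $L$-function as a limit}

\subsection{Fourier expansion of the kernel}
For $v\nmid p$ let $[v]\in\Z[\Gamma]$ be the group element $\nu(\varpi_v)$. For a split ideal $\m$ prime to $p$ and $n\in F\setminus\{0,1\}$, put
\[
b_v(n,\m)=\begin{cases}
r_v((1-n)\m)\displaystyle\sum_{i,j\ge0,\ i+j=v(n\m/N)}\eps(v)^j[v]^{j-i}&(v\nmid\Delta),\\[3ex]
\one[v(n)\ge0]\,[v]^{-v(n)}+\one[v(n)\ge-1]\,\eps_v(n(n-1))\,[v]^{v(n)+2}&(v\mid\Delta),
\end{cases}
\]
and
\[
b(\m,Q)=\sum_{\substack{0<n<1\\ nQ\text{ prime to }p}}\ \prod_{v\nmid p}b_v(n,\m)\ \in\Z[\Gamma].
\]
The inequalities are imposed at all real places. The sum is finite because only $n\in(\Delta\m Q)^{-1}$ contribute. For a split operator $t=\sum t_\m T(\m)$ we put $b(t,Q)=\sum t_\m b(\m,Q)$.

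\begin{prop}\label{fourier}
If the conductor of $\chi$ divides $Q$, then $a(\Phi_\chi,\m Q)=\chi(b(\m,Q))$.
\end{prop}

\begin{proof}
Let $y$ be a finite id\`ele generating $\m Q$, and multiply the Fourier expansions of the two series at $\sa(y/\delta)k$. The constant term of $\mathbf E_\phi$ does not contribute, since $W_{\vartheta_\wp}(\sa(y))=0$. The constant term of $\mathbf E_\vartheta$ vanishes at these points, since $\sum_{x\in\wp^{-1}/\OO_\wp}\sn(x)$ kills $\vartheta_\wp$. Thus
\[
|y|\,e^{-2\pi g}\,a(\Phi_\chi,\m Q)=\sum_{n\ne0,1}\sum_kW_\vartheta(\sa((1-n)y)k)\,W_\phi(\sa(ny)k).
\]
By the product formula, the factors $|\cdot|^{1/2}$ on the right multiply to $|y|$. What remains is $e^{-2\pi}\one[0<n<1]$ at a real place, and $\chi(b_v)$ at $v\nmid\Delta p$. At $v\mid\Delta$ take the representatives $1$ and $\sn(x)\sw$ for $x\in\OO_v/v$. By \eqref{ram}, the first gives the first term of $\chi(b_v)$, and each of the others gives $q^{-1}$ times the second term. At $v=\wp$ we get the condition $v(nQ)=0$ and the factor $\chi_\wp(n/(1-n))$. This factor is $1$, because $v(n)\le-c_\wp$.
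\end{proof}

\subsection{Rankin--Selberg convolution}\label{sec:rs}

\begin{prop}\label{rs}
If $Q=\prod\wp^{s_\wp}$ with $s_\wp\ge2c_\wp$, then
\[
\frac{(f,U_Q\Phi_\chi)}{(f,f)}=D_F^2\,\chi(N\Delta^4)\,\LL(\chi)\prod_{\wp\mid p}\frac{q_\wp}{q_\wp+1}\,\alpha_\wp^{2c_\wp}\,a(f,\wp^{s_\wp-2c_\wp}).
\]
\end{prop}

\begin{proof}
Let $f^*$ be the right translate of $f$ by $\prod\sa(\varpi_\wp^{-s_\wp})$. By invariance of the inner product,
\[
(f,U_Q\Phi_\chi)=\N Q\prod_{v\mid\Delta}(q_v+1)\cdot(f^*,\mathbf E_\vartheta\mathbf E_\phi).
\]
Unfolding $\mathbf E_\phi$ gives $(f^*,\mathbf E_\vartheta\mathbf E_\phi)=D_F^2\,\eps\chi^2(\delta)\prod_vZ_v$, where
\[
Z_v=\int_{K_v}\int_{F_v^\times}(\overline{W}_{f^*,v}W_{\vartheta_v})(\sa(y)h)\,\phi_v(h)\,\chi^{-1}(y)|y|^{-1/2}\,d^\times y\,dh .
\]
Indeed, the definition of $\mathbf E_\phi$ contributes $D_F^{1/2}\eps\chi(\delta)$, the volume of $\A/F$ contributes $D_F^{1/2}$, the two Whittaker functions contribute $D_F^{3/2}$, and the substitution $y\mapsto y/\delta$ contributes $D_F^{-1/2}\chi(\delta)$.

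For $v\nmid p\infty$, the inner integral at $h=1$ is $\sum_ja(f,v^j)r(v^j)\chi(v)^{-j}q^{-j}$, where $r$ counts ideals of $\OO_E$ of given norm. Let $L_v$ be the Euler factor of $L(f_E,\chi^{-1}\circ\mathfrak N,1)$. This sum is $L_v$ if $v\mid N\Delta$, and $L_v/L(1,\eps_v\chi_v^{-2})$ otherwise. We read off
\[
Z_v=\frac i{8\pi^2}\quad(v\mid\infty),\qquad Z_v=L_v\quad(v\nmid N\Delta p\infty),\qquad Z_v=\frac{\chi(v)^2\tau(\eps_v)}{q+1}L_v\quad(v\mid\Delta).
\]

Let $k=v(N)>0$. At an element of $K_v$ with lower left entry $c$, the value of $\phi_v$ is
\[
\chi(v)^k\,L(1,\eps_v\chi_v^{-2})\,\bigl(\eps\chi^{-2}(v)/q\bigr)^{\max(k-v(c),\,0)}.
\]
So on $K_v$ it differs from $\chi(v)^k\one_{K_0(v^k)}$ by a right $K_0(v^{k-1})$-invariant function. That function contributes zero, because $f$ is new and $\vartheta_v$ is spherical. Hence $Z_v=\chi(v)^k\vol K_0(v^k)\,L_v$.

Let $v=\wp$, $s=s_\wp$, $c=c_\wp$. The support of $\phi_v$ in $K_v$ is $\mathsf B(\OO_v)\sw\sn(\OO_v)$, of volume $q/(q+1)$, and the inner integral is constant on it. We have $W_{f^*,v}(\sa(y)\sw)=W_{f,v}(\sa(y\varpi^s))$. The local functional equation \cite[Theorem 2.18]{JL} for $I_v(\one)\otimes\chi_v$ reads
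\[
\int_{F_v^\times}W_{\vartheta_v}(\sa(y)\sw)\,\chi^{-1}(y)|y|^{1/2-\sigma}\,d^\times y=\epsilon(\sigma,\chi_v,\psi_v^0)^2=q^{-2c\sigma}\tau(\chi_v^{-1})^2 .
\]
So only the shell $v(y)=-2c$ contributes to $Z_v$. Taking $\sigma=1$ gives
\[
q^sZ_v=\frac q{q+1}\,\tau(\chi_v^{-1})^2\,a(f,\wp^{s-2c}).
\]

Finally $i^g\eps(\delta)\prod_{v\mid\Delta}\tau(\eps_v)=\N\Delta^{1/2}$, because the root number of $\eps$ is $1$. Multiply the factors and compare with \eqref{interp}.
\end{proof}

\subsection{Passage to the limit}
Let $f_\eps$ be the newform attached to $f\otimes\eps$. Put $\mathcal F=\{f,f_\eps\}$ if $\Delta=1$, and $\mathcal F=\{f\}$ otherwise. In the second case $f_\eps$ is ramified at the primes of $\Delta$, so it occurs neither in level $NP$ nor in $J$. We call a system of Hecke eigenvalues \emph{extraneous} if it belongs to a newform of weight $2$ other than $f$ and $f_\eps$, or if it has the form $\omega_1(\fl)+\omega_2(\fl)\N\fl$ with $\omega_1,\omega_2$ of finite order.

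\begin{lemm}\label{sep}
Any finite set of extraneous systems is killed by a split operator $t$ with $t(f)=1$. Moreover $a(f,\fq)\ne2$ for infinitely many split primes $\fq$.
\end{lemm}

\begin{proof}
The $p$-adic Galois representation $\rho$ of $f$ is irreducible \cite{Ta}. Let $\rho'$ be a semisimple two-dimensional representation with the same Frobenius traces as $\rho$ at almost all split primes. By Chebotarev the traces agree on $\Gal(\overline E/E)$. Inducing to $F$ gives $\rho'\oplus\rho'\eps\cong\rho\oplus\rho\eps$, so $\rho'$ is $\rho$ or $\rho\eps$. Hence each extraneous system $\lambda$, and also the constant system $2$, differs from that of $f$ at infinitely many split $\fl$. Take for $t$ a product of operators $(T(\fl)-\lambda(\fl))/(a(f,\fl)-\lambda(\fl))$.
\end{proof}

\begin{prop}\label{limit}
Let $t$ be a split operator which kills the extraneous systems in $M_2(K_0(NP))$, and put $\kappa=t(f)\cdot\#\mathcal F$. Then, in the weak topology on measures,
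\[
\lim_{Q\to\infty}\alpha_Q^{-1}\,b(t,Q)=\frac{\kappa\,D_F^2}{\prod_{\wp\mid p}(1-\alpha_\wp^{-2})(1-\beta_\wp/\alpha_\wp)}\,[N\Delta^4]\,\LL .
\]
In particular the values and the derivatives at the trivial character converge.
\end{prop}

\begin{proof}
Fix $\chi$ as in \S\ref{sec:sections}. The $f$-isotypic part of $M_2(K_0(NP))$ has a basis of $p$-stabilisations of $f$, on which each $U_\wp$ acts by $\alpha_\wp$ or by the nonunit $\beta_\wp$. So the $f$-component of $\alpha_Q^{-1}U_Q\Phi_\chi$ converges $p$-adically to a multiple $Af_\alpha$ of the stabilisation $f_\alpha=\prod(1-\beta_\wp q_\wp^{-1}\sa(\varpi_\wp^{-1}))f$. Since $(f,\sa(\varpi_\wp^{-1})f)=a(f,\wp)(f,f)/(q_\wp+1)$, we have
\[
\frac{(f,f_\alpha)}{(f,f)}=\prod_{\wp\mid p}\frac{q_\wp}{q_\wp+1}(1-\alpha_\wp^{-2}).
\]
Moreover
\begin{equation}\label{asym}
\lim_{s\to\infty}\alpha_\wp^{-s}a(f,\wp^s)=(1-\beta_\wp/\alpha_\wp)^{-1}.
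\end{equation}
Proposition \ref{rs} now gives
\[
A\prod_{\wp\mid p}(1-\alpha_\wp^{-2})(1-\beta_\wp/\alpha_\wp)=D_F^2\,\chi(N\Delta^4)\,\LL(\chi).
\]
If $\Delta=1$, the form $f_\eps$ gives the same $A$, as it has the same level, period, roots $\alpha_\wp$ and $L$-values over $E$. By Proposition \ref{fourier}, $\chi(b(t,Q))=a(tU_Q\Phi_\chi,1)$. This proves the formula after evaluation at $\chi$.

The elements $\alpha_Q^{-1}b(t,Q)$ lie in a fixed multiple of the compact ring $\OO_L[[\Gamma]]$. Any limit point agrees with the right-hand side at infinitely many $\chi$, so it equals the right-hand side by Weierstrass preparation.
\end{proof}

\subsection{The derivative}
For $0<n<1$, let $\mathrm{Diff}(n)$ be the set of finite places $v$ at which $\eps_v(n(n-1))$ differs from the invariant $\eps_v(\varpi_v)^{v(N)}$ of $\B_v$. These places are nonsplit. Their number is odd, because $\prod_{v\nmid\infty}\eps_v(n(n-1))=(-1)^g=-\eps(N)$. Put
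\[
O_v(n,\m)=\begin{cases}r_v((1-n)\m)\,r_v(n\m/N)&(v\nmid\Delta),\\ \one[v(n)\ge0]+\one[v(n)\ge-1]&(v\mid\Delta),\end{cases}
\]
\[
\mu_v(n)=\begin{cases}\frac12(v(n/N)+1)\,\one[v(n/N)>0]&(v\text{ inert}),\\ 2(v(n)+1)&(v\mid\Delta).\end{cases}
\]

\begin{prop}\label{deriv}
The element $b(\m,Q)$ vanishes at the trivial character, and
\[
b'(\m,Q)=-\sum_{v\text{ nonsplit}}\ell_w(\varpi_w)\sum_{\substack{0<n<1,\ \mathrm{Diff}(n)=\{v\}\\ nQ\text{ prime to }p}}\mu_v(n)\prod_{v'\nmid pv}O_{v'}(n,\m).
\]
\end{prop}

\begin{proof}
If $v\notin\mathrm{Diff}(n)$, the value of $b_v$ at the trivial character is $O_v$. By the Leibniz rule it suffices to show that, for $v\in\mathrm{Diff}(n)$, this value is zero and $b_v'=-\mu_v(n)\ell_w(\varpi_w)$.

Suppose $v$ is inert, so that $\ell_w(\varpi_w)=2\ell_F(\varpi_v)$. With $k=v(n/N)$, the sum $k+v(1-n)$ is odd. If $k\le0$, then $b_v=0$. If $k>0$, then $v(1-n)=0$, $k$ is odd, and $b_v=\sum_{j=0}^k(-1)^j[v]^{2j-k}$. This has value $0$ and derivative $-(k+1)\ell_F(\varpi_v)$.

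Suppose $v\mid\Delta$, so that $\ell_w(\varpi_w)=\ell_F(\varpi_v)$. Then $v(n)\ge0$, since otherwise $(n-1)/n$ would be a square. Thus $b_v=[v]^{-v(n)}-[v]^{v(n)+2}$, and the claim follows.
\end{proof}

\part{Heights}

\section{$p$-adic heights}\label{sec:ht}

Divisors may have coefficients in $L$, and \emph{degree zero} means degree zero on each geometric component. For two such divisors on $X_E$ with disjoint supports,
\[
\langle D,D'\rangle_{\mathcal W}=\sum_{w\nmid\infty}\langle D,D'\rangle_w,\qquad\text{with}\quad\langle\mathrm{div}\,h,D'\rangle_w=-\ell_w(h(D')).
\]
We recall the local symbols from \cite{Za,Ne}. A bar denotes closure in an integral model.

\subsection{Local symbols away from $p$}\label{sec:away}
Let $w\nmid p$, and choose a regular model of $X_{E_w}$. Then
\[
\langle D,D'\rangle_w=-i_w(D,D')\,\ell_w(\varpi_w),\qquad i_w(D,D')=(\overline D+V_D)\cdot\overline{D'},
\]
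where $V_D$ is a vertical divisor such that $\overline D+V_D$ is orthogonal to all vertical divisors. If the model is smooth we take $V_D=0$.

Let $\breve E_w$ be the completed maximal unramified extension of $E_w$. The same formula defines $i_w(D,y)$ for a single point $y\in X(\breve E_w)$ outside the support $|D|$. If $\zeta$ is a local parameter at $x\in X(\breve E_w)$, then
\begin{equation}\label{log}
i_w(D,y)-\mathrm{mult}_x(D)\ord_w\zeta(y)\quad\text{is constant for $y\ne x$ near $x$.}
\end{equation}
This follows by evaluating a local equation of $\overline D+V_D$ at $y$.

\subsection{Local symbols at $p$}
Let $w\mid\wp\mid p$ and $K=E_w$. The curve $X_K$ has a smooth model (see \S\ref{sec:red}), with Jacobian $\mathcal J$. An integral divisor $D$ of degree zero defines an extension $\mathcal G$ of $\mathcal J$ by $\mathbf G_m$ over $\OO_K$. A disjoint divisor $D'$ of degree zero over a finite extension $K'$ defines a point $\{D'\}\in\mathcal G(K')$ above its class. This is additive and compatible with traces, and $\{D'\}\in\mathcal G(\OO_{K'})$ if $\overline D$ and $\overline{D'}$ are disjoint.

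Let $W\subset H_1^{\rm dR}(\mathcal J)\otimes L$ be a splitting of the Hodge filtration. Then $\langle D,D'\rangle_w=-\lambda(\{D'\})$. Here $\lambda\colon\mathcal G(K)\to L$ is the continuous homomorphism which extends $\ell_w$ and whose derivative kills the image of $W$ under
\[
H_1^{\rm dR}(\mathcal J)\otimes L\longrightarrow H_1^{\rm dR}(\mathcal G)\otimes L\longrightarrow\mathrm{Lie}\,\mathcal G\otimes L .
\]
The first arrow is the unique Frobenius-equivariant section.

Let $e=\lim T(\wp)^{k!}\in\End(J)\otimes\Z_p$. By the Eichler--Shimura relation, the summand $\mathcal H=e\widehat{\mathcal J}$ of the formal group is a formal torus. We take $W$ stable under the Hecke operators, with $eW$ equal to the unit root subspace $H_1^{\rm dR}(\mathcal H)\otimes L$. This is the prescribed splitting on the $f$-component, and it makes the Hecke operators self-adjoint for the global height.

\begin{lemm}\label{norm}
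Fix $D$, a finite field $k'$, and a Hecke operator $t$ with $et=t$ on $J$. There is $C\in L^\times$ with the following property. Let $K'/K$ be a finite extension with residue field $k'$. Let $D''$ be a divisor of degree zero over $K'$, with coefficients in $\OO_L$, such that $\overline{tD''}$ and $\overline D$ are disjoint. Then
\[
C\,\langle D,\Tr_{K'/K}\,tD''\rangle_w\in\OO_L\cdot\ell_w(N_{K'/K}\OO_{K'}^\times).
\]
\end{lemm}

\begin{proof}
By linearity we may assume that $D$ is integral and that $t$ has coefficients in $\OO_L$. The preimage $\widetilde{\mathcal H}$ of $\mathcal H$ in $\widehat{\mathcal G}$ is a formal torus. By the Weil bounds, Frobenius does not have the eigenvalue $1$ on the character lattice of $\mathcal H$. So there is a character $\sigma\colon\widetilde{\mathcal H}\to\widehat{\mathbf G}_m$, defined over $\OO_K$, whose restriction to $\widehat{\mathbf G}_m$ is $x\mapsto x^{C_1}$ for an integer $C_1\ne0$. On de Rham homology $\sigma$ commutes with Frobenius, so by weights it kills the lift of $eW$. Therefore $C_1\lambda$ and $\ell_w\circ\sigma$ have the same derivative on the compact group $\widetilde{\mathcal H}(\OO_K)$, and they are equal on it.

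Let $C_2=\#\mathcal G(k')$. Then $x=C_2\{tD''\}$ lies in $\widehat{\mathcal G}(\OO_{K'})\otimes_{\Z_p}\OO_L$. Its image $t(C_2[D''])$ in the formal group of $\mathcal J$ is fixed by $e$, so $x\in\widetilde{\mathcal H}(\OO_{K'})\otimes_{\Z_p}\OO_L$. Hence $C_1\lambda(\Tr x)=\ell_w(N_{K'/K}\,\sigma(x))$.
\end{proof}

\section{Heegner points on Shimura curves}

\subsection{CM points and Hecke action}
Let $\GG=\B^\times/\widehat F^\times$, and let $U\subset\GG$ be the image of $\widehat R^\times$. Let $S$ be the torus $E^\times/F^\times$, with finite ad\`elic points $\widehat S\subset\GG$, and let $\widehat S^0=\prod S_v^0$ be the image of $\widehat\OO_E^\times$. Thus $u=\#(S(F)\cap\widehat S^0)$.

The CM points of $X$ form the set $S(F)\backslash\GG/U$, and the Galois group of $E$ acts through left multiplication by $\widehat S$. The \emph{conductor} $c$ of $[h]$ is defined by $\widehat E\cap h\widehat Rh^{-1}=\widehat\OO_F+c\widehat\OO_E$. For a split ideal $\m$ we have $T(\m)[h]=\sum_{x\in U_\m/U}[hx]$, where $U_\m\subset\GG$ is the image of the set of elements of $\widehat R$ whose reduced norm generates $\m$.

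At a split prime $\fl$, the set $\GG_\fl/U_\fl$ is the vertex set of the Bruhat--Tits tree, and the exponent of $\fl$ in the conductor is the distance to the apartment of $S_\fl$. For a split ideal $c$, choose $y_c=[h_c]$ of conductor $c$ with $h_c$ trivial away from $c$. It is defined over the field $H[c]$ with group $\widehat E^\times/E^\times\widehat F^\times(\widehat\OO_F+c\widehat\OO_E)^\times$. Put
\[
\eta_c=u_c^{-1}\Tr_{H[c]/E}\,y_c,
\]
where $u_c$, a divisor of $u$, is the order of the stabiliser of $h_cU$ in $S(F)$. Thus $\eta_1=\eta$.

If we identify $[h]$ with the function $\sum_{\gamma\in S(F)}\one_{\gamma hU}$, then $\eta_c$ becomes the characteristic function of $\widehat Sh_cU$. A vertex at distance $i\le s$ from an apartment is at distance $s,s-2,\dots$ from exactly $s-i+1$ of its vertices. Hence
\begin{equation}\label{hecke}
T(\fl^s)\,\eta_c=\sum_{i=0}^s(s-i+1)\,\eta_{c\fl^i}\qquad(\fl\nmid c).
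\end{equation}

\begin{lemm}\label{cft}
Fix $\wp\mid p$. Let $w$ lie above a place $v$ that splits in $E$, and let $K_s$ be a completion of $H[\wp^s]$ above $w$.
\begin{enumerate}
\item If $v=\wp$, the residue field of $K_s$ is independent of $s$, and $\ell_w(N_{K_s/E_w}\OO_{K_s}^\times)$ shrinks to $0$ as $s\to\infty$.
\item If $v\nmid p$, the residue degree of $K_s/E_w$ tends to $0$ in $\Z_p$.
\end{enumerate}
\end{lemm}

\begin{proof}
The group $\Gal(H[\wp^s]/H[1])$ is the quotient of $S_\wp^0\cong\OO_\wp^\times$ by $1+\wp^s$ and by the finite group $S(F)\cap\widehat S^0$. If $v=\wp$, then $\OO_{E_w}^\times$ maps isomorphically to $S_\wp^0$. So this Galois group is the inertia group, and the norms of units are roots of unity modulo $\wp^s$. This gives (1).

If $v\nmid p$, the tower is unramified at $w$. The Frobenius has infinite order, because an element of $S(F)$ which is trivial at $\wp$ is trivial. As the Galois group of the tower has an open pro-$p$ subgroup, (2) follows.
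\end{proof}

\subsection{Reduction and uniformisation}\label{sec:red}
For a nonsplit place $v$, let $B=B(v)\supset E$ be the totally definite quaternion algebra over $F$ whose finite invariants differ from those of $\B$ exactly at $v$. Put $G=B^\times/F^\times$, and identify $G(\widehat F)$ with $\GG$ away from $v$, compatibly with $E$. We use the following standard facts. The statements for $X$ follow from those at small level by taking finite quotients.

\begin{itemize}
\item[(G1)] If $v\nmid N$, then $X$ has a proper smooth model over $\OO_v$ \cite{Ca}, \cite[\S3.1]{CV}.
\item[(G2)] If moreover $v$ splits in $E$, then CM points have ordinary reduction above $v$, and two CM points with the same reduction have the same conductor away from $v$ \cite[Lemma 5.4.2]{Zh2}. (For elliptic curves this is Deuring's theorem.)
\item[(G3)] Let $v$ be nonsplit. There is a smooth rigid curve $\mathcal M$ over $\breve E_w$ with a continuous action of $G(F_v)$, such that $G(F)\backslash(\mathcal M\times\GG^v/U^v)$ is an open subspace of $X_{\breve E_w}$. There is a point $x_0\in\mathcal M(\breve E_w)$ with stabiliser $S_v^0$ such that, for $h\in S_v\GG^v$, the CM point $[h]$ is the class of $(h_vx_0,h^v)$. There is an \'etale equivariant \emph{period map} $\mathcal M\to\mathbf P^1$, where $G(F_v)$ acts on $\mathbf P^1$ through a splitting of $B_v$. Here $\mathcal M$ is a quotient of the Lubin--Tate tower if $\B_v$ is split \cite{Ca}, and of the Drinfeld tower otherwise \cite{Va}. For the period map see \cite[Chapter 5]{RZ}.
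\item[(G4)] If $v\nmid N$ is inert, this uniformisation extends to the completion of the smooth model along its supersingular points. The formal model of $\mathcal M$ consists of two Lubin--Tate discs, and $x_0$ is the canonical lifting. Its endomorphism ring modulo $\varpi^k$ is $\OO_{E_w}+\varpi^{k-1}\OO_{B_v}$ \cite[Proposition 3.3]{Gr1}.
\end{itemize}

\section{Heights of Heegner points}

The Hecke operators act on the degrees of a divisor on the geometric components of $X$ through systems $\omega(\fl)(1+\N\fl)$ with $\omega$ of finite order. By Lemma \ref{sep}, some split operator $t_0$ with $t_0(f)=1$ kills them. So $t_0$ sends every divisor to a divisor of degree zero. It also kills the Hodge classes of the components, whose span is Hecke-stable and is detected by degrees. We fix once and for all
\[
D=t_0\eta,\qquad\text{whose class is }t_0z.
\]

\subsection{Local heights at nonsplit places}\label{sec:nonsplit}
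Fix a nonsplit place $v$. Write $B=E\oplus Ej$ with $jx=\bar xj$. For $b=x+x'j$ in $G(F)$ or $G(F_v)$, put
\[
n(b)=\Nrd(x'j)/\Nrd(b),\qquad\text{so that}\quad1-n(b)=\Nrd(x)/\Nrd(b).
\]
This function is invariant under $S$ on both sides. Define a function on $G(F_v)\setminus S_v^0$ by
\[
m_v(b)=\begin{cases}\mu_v(n(b))&(v\text{ inert}),\\ \frac12\mu_v(n(b))&(v\mid\Delta,\ v(\Nrd b)\text{ even}),\\ 0&(v\mid\Delta,\ v(\Nrd b)\text{ odd}).\end{cases}
\]
It is locally constant, it vanishes outside a compact subset of $G(F_v)$, and
\begin{equation}\label{sing}
m_v(b)-\tfrac12\ord_wn(b)\quad\text{is constant for $b$ near $1$.}
\end{equation}
By (G3), $Y=G(F)\backslash G(\widehat F)/S_v^0U^v$ embeds continuously in $X(\breve E_w)$, and it contains the support of $T(\m)\eta$ for every split $\m$. For distinct points $h,h'$ of $Y$, define the finite sum
\begin{equation}\label{kernel}
k_v(h,h')=\sum_{\gamma\in G(F)}(m_v\otimes\one_{U^v})(h^{-1}\gamma h').
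\end{equation}
Functions on $Y$ are extended linearly to divisors.

\begin{prop}\label{nonsplit}
The function $\varphi_v(y)=i_w(D,y)-k_v(D,y)$ on $Y\setminus|D|$ extends to a locally constant function on $Y$. It is zero if $v\nmid N\Delta$. In general it is a finite sum of Hecke eigenfunctions with extraneous systems of eigenvalues.
\end{prop}

\begin{proof}
Suppose $v\nmid N\Delta$. By (G4), for $k\ge1$ the sections $x_0$ and $bx_0$ agree modulo $\varpi^k$ exactly when $b\in F_v^\times(\OO_{E_w}+\varpi^{k-1}\OO_{B_v})^\times$, that is, when $v(n(b))\ge2k-1$. So their intersection number is $m_v(b)$. Pulling $\overline D$ back to the Lubin--Tate discs gives $\varphi_v=0$.

Now let $v\mid N\Delta$. Both terms of $\varphi_v$ are locally constant outside $|D|$, so we compare them near a point $h$ of $|D|$. Choose the coordinate on $\mathbf P^1$ so that $b=x+x'j$ acts by $\left(\begin{smallmatrix}x&x'j^2\\ \bar x'&\bar x\end{smallmatrix}\right)$. The period of $x_0$ is fixed by $S_v^0$, so it is $0$ or $\infty$. As the period map is \'etale, the coordinate or its inverse is a local parameter $\zeta_0$ at $x_0$. For $b\notin S_v$ near $1$ we get
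\[
\ord_w\zeta_0(bx_0)=\ord_w(x'/x)+\text{const}=m_v(b)+\text{const},
\]
by \eqref{sing}.

Let $\Gamma_h=G(F)\cap hS_v^0U^vh^{-1}$, the finite stabiliser of $(h_vx_0,h^v)$. It acts faithfully near that point, as one sees on $\mathbf P^1$. So the uniformisation has ramification index $\#\Gamma_h$ there, and \eqref{log} gives
\[
i_w(D,hb)=\mathrm{mult}_h(D)\,\#\Gamma_h\,m_v(b)+\text{const}.
\]
The function $k_v(D,hb)$ has the same form. Indeed, in $k_v(h,hb)$ each $\gamma\in\Gamma_h$ contributes $m_v(b)$, and all other terms are constant for $b$ near $1$. Hence $\varphi_v$ extends as claimed.

Thus $\varphi_v$ is a locally constant function on the compact space $G(F)\backslash G(\widehat F)$. It is a finite sum of $S_v^0$-invariant vectors in automorphic representations of $G$. By Jacquet--Langlands these are characters or come from newforms of weight $2$. It remains to exclude $f$ and $f_\eps$. If $v\mid\Delta$, then $B_v$ is a division algebra, while $f$ and $f_\eps$ are principal series at $v$. If $v\mid N$, then $v$ is inert, $S_v^0=S_v$, and both forms have conductor exponent $v(N)$. The theorem of Tunnell and Saito \cite{Tu,Sa} (see \cite{Gr2} for this case) says that their transfer to a quaternion algebra over $F_v$ can have an $S_v$-fixed vector only if that algebra has invariant $(-1)^{v(N)}$. That algebra is $\B_v$ and not $B_v$.
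\end{proof}

\subsection{Orbital sums}
For $h,h'\in S_v\GG^v$, let $k_v^\circ(h,h')$ be the part of the sum \eqref{kernel} over the $\gamma$ with $n(\gamma)\ne0,1$. It depends only on the CM points $[h],[h']$, and it is defined even when they coincide. Applying $T(\m)$, for $\m$ split, to either argument replaces $\one_{U^v}$ by $\one_{U_\m^v}$. So these operators are self-adjoint for $k_v^\circ$. The omitted $\gamma$ normalise $E$ and so preserve conductors. Hence $k_v^\circ=k_v$ on pairs of points whose conductors differ at a split prime.

\begin{lemm}\label{orbit}
For every split ideal $\m$, not necessarily prime to $p$,
\[
k_v^\circ(\eta,T(\m)\eta)=\sum_{0<n<1,\ \mathrm{Diff}(n)=\{v\}}\mu_v(n)\prod_{v'\ne v}O_{v'}(n,\m).
\]
\end{lemm}

\begin{proof}
The group $S(F)\times S(F)$ acts freely on the $\gamma$ with $n(\gamma)\ne0,1$. Each orbit contains an element $1+x'j$, for which $n/(n-1)=\mathfrak N(x')j^2$. By Hilbert's Theorem 90 the orbit is determined by $n$. By the Hasse norm theorem, $n$ occurs if and only if $\eps_{v'}(n(n-1))$ is the invariant of $B$ at every place $v'$. This means that $0<n<1$ and $\mathrm{Diff}(n)=\{v\}$. Unfolding absorbs the two factors $u^{-1}$, and the orbit of $\gamma$ contributes
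\[
\sum_{a,a'\in\widehat S/\widehat S^0}(m_v\otimes\one_{U_\m^v})(a^{-1}\gamma a').
\]
This is a product of local sums. At $v$ we get $\mu_v(n)$, since $S_v/S_v^0$ has order $1$ or $2$ according as $v$ is inert or ramified. We check that the sum at $v'\ne v$ is $O_{v'}(n,\m)$.

\emph{$v'$ split.} Take $S_{v'}$ diagonal and $R_{v'}$ the standard Eichler order. Diagonal matrices on both sides change the valuations of the four entries $\gamma_{ij}$ arbitrarily, subject to fixing that of $\gamma_{11}\gamma_{22}/\gamma_{12}\gamma_{21}$. So we count the ways of writing each of $v'((1-n)\m)$ and $v'(n\m/N)$ as a sum of two nonnegative integers. This is $O_{v'}$.

\emph{$v'$ inert.} Here $R_{v'}=\OO_{E_{v'}}\oplus\OO_{E_{v'}}j'$ with $v'(j'^2)=v'(N)$. The sum is $\one[\gamma\in F_{v'}^\times R_{v'}^\times]$. This is $1$ exactly when $v'(1-n)$ and $v'(n/N)$ are even and nonnegative.

\emph{$v'$ ramified.} Write $\OO=\OO_{E_{v'}}$, and choose a uniformiser $\varpi_E=-\bar\varpi_E$. Identify $R_{v'}$ with $\End_{\OO_{v'}}(\OO)$, so that $\gamma$ acts by $\xi\mapsto x\xi+x'\bar\xi$. The sum counts how many of $\gamma\OO$ and $\gamma\varpi_E\OO$ are fractional ideals. Up to $E_{v'}^\times$, these lattices are
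\[
\Lambda_\pm=\OO_{v'}(x\pm x')+\OO_{v'}\varpi_E(x\mp x').
\]
Scale $\gamma$ by $E_{v'}^\times$ so that $x\OO+x'\OO=\OO$. Then both $\OO/\Lambda_\pm$ have length $k=v'(\Nrd\gamma)=\max(0,-v'(n))$. If $k=0$, both lattices are $\OO$. If $k>0$, exactly one of $x\pm x'$ is a unit. Then one lattice contains a unit and is not an ideal. The other lies in $\varpi_E\OO$ and contains a uniformiser, so it is an ideal exactly when $k=1$. The count is therefore $2$, $1$, $0$ for $k=0$, $k=1$, $k\ge2$.
\end{proof}

\subsection{The divisors $D_s$}\label{sec:Ds}
By Lemma \ref{sep} and Proposition \ref{nonsplit}, we can choose a split operator $t_1$ with $t_1(f)=1$ which kills the finitely many nonzero $\varphi_v$, as well as the extraneous systems in $M_2(K_0(NP))$ and in $J$. Then choose a split prime $\fq\nmid p$, not involved in $t_0$ or $t_1$, with $a(f,\fq)\ne2$. For $s\ge2$ put
\[
\nabla_s=\prod_{\wp\mid p}\bigl(T(\wp^{s+1})-3T(\wp^s)+3T(\wp^{s-1})-T(\wp^{s-2})\bigr),\qquad D_s=t_1t_0\,(T(\fq)-2)\,\nabla_s\,\eta .
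\]
By \eqref{hecke}, the factor of $\nabla_s$ at $\wp$ sends $\eta_c$ to $\eta_{c\wp^{s+1}}-\eta_{c\wp^s}$, and $T(\fq)-2$ sends $\eta_c$ to $\eta_{c\fq}$. Hence
\begin{equation}\label{Ds}
D_s=t_1t_0\sum_{d\mid P}\pm\,\eta_{\fq P^sd}.
\end{equation}
The conductors of the points of $D_s$ are divisible by $\fq P$, and those of the points of $D$ are prime to $\fq P$.

\subsection{Local heights at split places and at $p$}

\begin{prop}\label{split}
Let $w$ lie above a place $v$ that splits in $E$. Then $\langle D,D_s\rangle_w$ is zero if $v\nmid Np$, and it tends to zero as $s\to\infty$ if $v\mid Np$.
\end{prop}

\begin{proof}
A point of $D$ and a point of $D_s$ have conductors which differ at two primes at least, hence at a prime other than $v$. If $v\nmid N$, their closures in the smooth model are disjoint by (G2). If $v\mid N$, apply (G2) to the Shimura curve obtained by replacing $R_v$ with a maximal order containing it, and choose a regular model of $X_{E_w}$ mapping to the smooth model of that curve. In all cases $\overline D$ and $\overline{D_s}$ are disjoint. This settles the case $v\nmid Np$.

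Fix $\wp\mid p$, with $\wp=v$ if $v\mid p$. By \eqref{Ds} we have
\[
D_s=\Tr_{H[\wp^s]/E}\,t_1D_s'',
\]
where $D''_s$ is a divisor over $H[\wp^s]$ whose denominators are bounded independently of $s$. It has degree zero, thanks to $t_0$. Over $E_w$ this trace is a sum of traces from the fields $K_s$ of Lemma \ref{cft}.

If $v\mid N$, then $i_w(D,D_s)=V_D\cdot\overline{D_s}$. Up to a fixed denominator, this is divisible by the residue degree of $K_s/E_w$. It tends to zero by Lemma \ref{cft}(2).

If $v=\wp$, then $et_1=t_1$ on $J$, because $t_1$ projects to the components indexed by $\mathcal F$ and $a(f,\wp)$ is a unit. Apply Lemma \ref{norm} and Lemma \ref{cft}(1).
\end{proof}

\part{Main theorem}

\section{Proof of the main theorem}

Put $t=t_0^2t_1(T(\fq)-2)$. It satisfies the hypothesis of Proposition \ref{limit}, and $\kappa=t(f)\cdot\#\mathcal F$ is nonzero. By Propositions \ref{limit} and \ref{deriv} we have $\LL(\one)=0$, and hence $([N\Delta^4]\LL)'=\LL'$. We now compute the limit of $\alpha_P^{-s}\langle D,D_s\rangle_{\mathcal W}$ in two ways.

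\subsection{Local computation}
Let $v$ be nonsplit. Since $t_1$ kills $\varphi_v$, we have $\varphi_v(D_s)=0$. Therefore
\[
i_w(D,D_s)=k_v(D,D_s)=k_v^\circ(D,D_s)=k_v^\circ(\eta,t\nabla_s\eta).
\]
We evaluate this by Lemma \ref{orbit}. Fix $n$ and $\wp\mid p$, and let $k=-\ord_\wp n$. If $k\le0$, then $O_\wp(n,\wp^i)$ is a quadratic polynomial in $i\ge0$. If $k>0$, it equals $\max(i-k+1,0)^2$. In both cases its third difference is
\[
O_\wp(n,\wp^{s+1})-3O_\wp(n,\wp^s)+3O_\wp(n,\wp^{s-1})-O_\wp(n,\wp^{s-2})=\one[k=s]+\one[k=s+1].
\]
So $\nabla_s$ replaces the factors at $p$ by the condition that $nP^sd$ be prime to $p$ for some $d\mid P$. Comparing with Proposition \ref{deriv}, we obtain the exact identity
\[
\sum_{v\text{ nonsplit}}\langle D,D_s\rangle_w=\sum_{d\mid P}b'(t,P^sd).
\]
By Propositions \ref{split} and \ref{limit},
\begin{equation}\label{one}
\lim_{s\to\infty}\alpha_P^{-s}\langle D,D_s\rangle_{\mathcal W}=\kappa\,D_F^2\,\LL'\prod_{\wp\mid p}\frac{1+\alpha_\wp}{(1-\alpha_\wp^{-2})(1-\beta_\wp/\alpha_\wp)}.
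\end{equation}

\subsection{Spectral computation}
The Hecke operators are self-adjoint for the height, so
\[
\langle D,D_s\rangle_{\mathcal W}=\langle z,t\nabla_sz\rangle_{\mathcal W}=t(f)\,\nabla_s(f)\sum_{f'\in\mathcal F}\langle z_{f'},z_{f'}\rangle_{\mathcal W}.
\]
If $\mathcal F$ has two elements, the two heights are equal. Indeed, in that case $\Delta=1$, and $\eps\circ\Nrd$ defines an $E$-rational function on the geometric components of $X$ which is $1$ on the support of $\eta$. Multiplying divisors by this function is an isometry on the ordinary part of $J_E$. It fixes $z$ and conjugates $T(\fl)$ to $\eps(\fl)T(\fl)$, so it exchanges $z_f$ and $z_{f_\eps}$.

Using \eqref{asym} to evaluate the limit of $\alpha_P^{-s}\nabla_s(f)$, we get
\begin{equation}\label{two}
\lim_{s\to\infty}\alpha_P^{-s}\langle D,D_s\rangle_{\mathcal W}=\kappa\,\langle z_f,z_f\rangle_{\mathcal W}\prod_{\wp\mid p}\frac{\alpha_\wp(1-\alpha_\wp^{-1})^3}{1-\beta_\wp/\alpha_\wp}.
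\end{equation}
Since $(1+\alpha)/(1-\alpha^{-2})=\alpha/(1-\alpha^{-1})$, equations \eqref{one} and \eqref{two} give
\[
D_F^2\,\LL'=\prod_{\wp\mid p}(1-\alpha_\wp^{-1})^4\,\langle z_f,z_f\rangle_{\mathcal W}.
\]
This proves Theorem \ref{main}.\qed

\end{document}
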